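\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}

\begin{document}

\title[Mixing and multiple recurrence]{Mixing operators, multiple recurrence and the Szemer\'edi function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a separable infinite dimensional Fr\'echet space. We prove that $X$ supports a mixing operator which is not topologically multiply recurrent, unless $X$ is isomorphic to the space $\omega$ of all sequences. This answers a question of Cardeccia and Muro. The order at which recurrence fails can be prescribed, and on $\ell^p(\Z)$ the operator is the identity plus a compact bilateral weighted shift. We also determine how often a dense orbit has to visit open sets in order to force recurrence of order $m$. The exact threshold is $r_{m+1}(N)$, the largest size of a subset of $\{1,\ldots,N\}$ without arithmetic progressions of length $m+1$. The extremal operators act on $c_0$ and satisfy the Godefroy--Shapiro criterion. On Hilbert space we reach the threshold up to a factor $\log N$.
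\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the conditions under which the orbits of a linear operator must return to an open set along arithmetic progressions. We begin with our conventions. The scalar field $\K$ is $\mathbb R$ or $\mathbb C$, and $\N=\{1,2,\ldots\}$. The letter $X$ stands for a separable infinite dimensional Fr\'echet space, and an operator is a continuous linear map of $X$ into itself. We write $\omega$ for $\K^{\N}$ with the product topology, $|A|$ for the cardinality of a set $A$, and $\ell^p$ always refers to $1\le p<\infty$. An operator is \emph{hypercyclic} if it has a dense orbit. Background on these operators can be found in \cite{BM} and \cite{GP}.

\begin{definition}
Let $m\in\N$. An operator $T$ is \emph{$m$-recurrent} if each non-empty open set $U$ satisfies
\[
U\cap T^{-n}U\cap\cdots\cap T^{-mn}U\neq\emptyset
\]
for some $n\in\N$. It is \emph{(topologically) multiply recurrent} if it is $m$-recurrent for all $m$.
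\end{definition}

We compare this property with mixing and with its version for tuples; see \cite{BePe}, \cite{BMPS}.

\begin{definition}
A tuple of operators $(T_1,\ldots,T_k)$ is \emph{$d$-mixing} if for all non-empty open sets $U_0,\ldots,U_k$ we have
\[
U_0\cap T_1^{-n}U_1\cap\cdots\cap T_k^{-n}U_k\neq\emptyset
\]
for all large $n$. It is \emph{$d$-transitive} if the same holds for at least one $n\in\N$. For $k=1$ the first property says that $T_1$ is \emph{mixing}.
\end{definition}

Multiple recurrence of operators was first studied in \cite{CP}. There Costakis and Parissis deduced from Szemer\'edi's theorem that frequently hypercyclic operators are multiply recurrent. They also showed that a hypercyclic weighted shift may fail to be multiply recurrent, whereas a mixing unilateral weighted shift never does. Several other classes of mixing operators are known to be multiply recurrent. They include the identity plus a unilateral weighted backward shift \cite{BMPS}, mixing backward shifts on Fr\'echet spaces with a basis, and operators that satisfy Kitai's criterion with a single dense set \cite{CM}. In the other direction, there is a mixing operator $T$ for which $(T,T^2)$ is not $d$-mixing \cite{BMPS}, and one for which $(T,T^2)$ is not even $d$-transitive \cite{Puig}. The latter is chaotic, hence multiply recurrent. A mixing subshift which is not multiply recurrent appears in \cite{KLOY}.

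This led Cardeccia and Muro \cite[Section 3]{CM} to ask whether every mixing operator on a separable Fr\'echet space is multiply recurrent. Our main result gives a negative answer on every space but one, and at every order.

\begin{theorem}\label{t.main}
Suppose that $X$ is not isomorphic to $\omega$, and let $m\ge2$. There is an invertible operator $T=I+K$ on $X$, with $K$ nuclear, which has the following two properties.
\begin{itemize}
\item[(i)] For all integers $0<s_1<\cdots<s_{m-1}$ the tuple $(T^{s_1},\ldots,T^{s_{m-1}})$ is $d$-mixing.
\item[(ii)] For all integers $0<s_1<\cdots<s_m$ there is a non-empty open set $U$ such that
\[
U\cap T^{-s_1n}U\cap\cdots\cap T^{-s_mn}U=\emptyset\quad\text{for every } n\in\N.
\]
\end{itemize}
In particular, $T$ is mixing and $(m-1)$-recurrent, but it is not $m$-recurrent.
\end{theorem}

The exception cannot be removed:

\begin{proposition}\label{p.omega}
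Every hypercyclic operator on $\omega$ is multiply recurrent.
\end{proposition}

Since mixing does not force multiple recurrence, we turn to the other known source of it, namely the frequency with which an orbit visits open sets. We measure this frequency as in \cite{CG}, but without regularity assumptions on the gauge. An earlier, closely related notion was studied in \cite{BM09}.

\begin{definition}
Let $\rho:\N\to(0,\infty)$. An operator $T$ is \emph{$\rho$-frequently hypercyclic} if there is a vector $z$ such that
\[
\liminf_{N\to\infty}\frac{|\{1\le n\le N: T^nz\in V\}|}{\rho(N)}>0
\]
for each non-empty open set $V$. The choice $\rho(N)=N$ gives the \emph{frequently hypercyclic} operators of \cite{BG}.
\end{definition}

Let $r_k(N)$ be the largest cardinality of a subset of $\{1,\ldots,N\}$ that contains no non-constant arithmetic progression with $k$ terms. Szemer\'edi's theorem \cite{Sz} is the statement that $r_k(N)=o(N)$. Using Gowers' bound for $r_k(N)$, it was shown in \cite{CM} that certain sublinear frequencies still force multiple recurrence. We find the exact point at which this stops.

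\begin{theorem}\label{t.threshold}
Let $m\ge2$ and $\rho:\N\to(0,\infty)$. The following are equivalent.
\begin{itemize}
\item[(i)] Every $\rho$-frequently hypercyclic operator on a Banach space is $m$-recurrent.
\item[(ii)] $\limsup_{N\to\infty}\rho(N)/r_{m+1}(N)=\infty$.
\end{itemize}
\end{theorem}

The implication (ii)$\Rightarrow$(i) is the argument of \cite{CP} and \cite{CM}. The converse is new and rests on the next result. Recall that an operator on a complex space satisfies the \emph{Godefroy--Shapiro criterion} if its eigenvectors with eigenvalues of modulus less than $1$ span a dense subspace, and so do those with eigenvalues of modulus greater than $1$. Such an operator satisfies Kitai's criterion in its usual form, with two dense sets, and is mixing; see \cite{GS} and \cite[Section 3.1]{GP}.

\begin{theorem}\label{t.example}
Let $m\ge2$. On the complex space $c_0$ there is an invertible operator which satisfies the Godefroy--Shapiro criterion, is $\rho$-frequently hypercyclic for $\rho=r_{m+1}$, and is not $m$-recurrent. The same is true on the complex space $\ell^p$ with $\rho(N)=r_{m+1}(N)/\log(N+1)$.
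\end{theorem}

Section \ref{s.shifts} proves Theorem \ref{t.main} on $\ell^p(\Z)$ and $c_0(\Z)$ by polynomial interpolation. In Section \ref{s.frechet} we carry the result over to Fr\'echet spaces and prove Proposition \ref{p.omega}. Section \ref{s.frequency}, which does not depend on the previous two, contains the proofs of Theorems \ref{t.threshold} and \ref{t.example} and some consequences. Section \ref{s.questions} lists three questions that we leave open.

\section{Hermite interpolation and bilateral shifts}\label{s.shifts}

Throughout this section $E$ is $\ell^p(\Z)$ or $c_0(\Z)$, with canonical basis $(e_k)_{k\in\Z}$. For a bounded positive sequence $w$, the bilateral weighted shift $B_w$ is given by $B_we_k=w_ke_{k-1}$. Our goal is the following.

\begin{theorem}\label{t.shift}
Let $m\ge2$ and let $0<\epsilon_k\le1$ for $k\in\Z$. There are weights $0<w_k\le\epsilon_k$ such that the operator $T=I+B_w$ on $E$ has properties \textup{(i)} and \textup{(ii)} of Theorem \ref{t.main}.
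\end{theorem}

Solving finite polynomial systems is the usual way to prove mixing for perturbations of the identity by shifts; see \cite{Salas}, \cite[Section 2.1]{BM} and \cite{BMPS}. Hypercyclic operators $I+B_w$ with $B_w$ bilateral were constructed in \cite{Salas2} and \cite{Shk}. We use both the existence and the uniqueness part of interpolation. At time $n$ the coordinates of an orbit will behave like the successive differences of a polynomial. The weights keep the degree of this polynomial large enough to interpolate at $m$ points, but so small that the data at $m+1$ points determine it.

\subsection{Hermite's theorem and a variation}
Let $S\subset\mathbb R$ be finite and non-empty, and let $\mu\in\N$. Hermite's interpolation theorem states that
\begin{equation}\label{e.hermite}
f\longmapsto\big(f^{(r)}(s)\big)_{s\in S,\ 0\le r<\mu}
\end{equation}
is a bijection from the polynomials of degree less than $\mu|S|$ onto $\K^{\mu|S|}$. We need a version for the difference operator $\Delta P(t)=P(t+1)-P(t)$ and for widely spaced nodes.

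\begin{lemma}\label{l.hermite}
For each $j\in\N$ there is $C_j\ge1$ such that the following holds whenever $n\ge C_j$, $\emptyset\ne S\subset\{0,\ldots,j\}$ and $1\le\mu\le3j$.
\begin{itemize}
\item[(i)] The numbers $\Delta^rP(sn)$, for $s\in S$ and $0\le r<\mu$, can be prescribed arbitrarily by a polynomial $P$ of degree less than $\mu|S|$.
\item[(ii)] If $\deg P<\mu|S|$ and all these numbers have modulus at most $M$, then $|\Delta^rP(sn)|\le C_jM/n$ for all $s\in S$ and $r\ge\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
There are finitely many pairs $(S,\mu)$, so we may fix one. Write $P(t)=f(t/n)$. On the finite dimensional space of polynomials $f$ of degree less than $\mu|S|$, the functional $f\mapsto n^r\Delta^rP(sn)$ converges to $f\mapsto f^{(r)}(s)$ as $n\to\infty$. Since \eqref{e.hermite} is invertible, the map
\[
f\longmapsto\big(n^r\Delta^rP(sn)\big)_{s\in S,\ 0\le r<\mu}
\]
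is invertible for large $n$, and its inverse is bounded uniformly in $n$. This proves (i). Under the hypothesis of (ii) the norm of $f$ is therefore at most $CMn^{\mu-1}$, so that $n^r|\Delta^rP(sn)|\le C'Mn^{\mu-1}$ for all $s\in S$ and $r<\mu|S|$. The differences of higher order vanish, and (ii) follows.
\end{proof}

\subsection{The weights}
Given positive numbers $(v_k)_{k\in\Z}$ with $v_0=1$, let $E(v)$ be the space of sequences $c$ with $(v_kc_k)_k\in E$, normed accordingly. Thus
\[
\sup_k v_k|c_k|\le\|c\|\le\sum_k v_k|c_k|.
\]
The isometry $c\mapsto(v_kc_k)_k$ conjugates the shift $(Bc)_k=c_{k+1}$ to $B_w$, where $w_k=v_{k-1}/v_k$. We may therefore work with $T=I+B$ on $E(v)$, for which
\begin{equation}\label{e.binomial}
(T^tc)_k=\sum_{r\ge0}\binom tr c_{k+r},\qquad t=0,1,2,\ldots.
\end{equation}

Put $a=2m-1$ and split $\Z\setminus\{0\}$ into the sets
\[
G_j=\{k: a(j-1)<k\le aj\}\cup\{k:-2j\le k<-2(j-1)\},\qquad j\in\N.
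\]
Write $u_k=v_k$ for $k>0$ and $u_k=1/v_k$ for $k<0$. We choose these numbers by induction, together with integers $N_j$, starting from $N_0=1$. At step $j$ we first choose the $u_k$ with $k\in G_j$, in order of increasing $|k|$. We take them so large that every new ratio $v_{l-1}/v_l$ is at most $\epsilon_l$ and
\begin{equation}\label{e.u}
u_k\ge2^jN_{j-1}^{(4m+2)j},\qquad k\in G_j.
\end{equation}
Next we set $V_j=\max\{u_k:k\in G_1\cup\cdots\cup G_j\}$ and choose
\begin{equation}\label{e.N}
N_j\ge2^jC_jV_j.
\end{equation}
The sequence $(N_j)$ is strictly increasing, and $N_j\ge\max(j,C_j)$.

Suppose that $N_j\le n<N_{j+1}$ and $0\le t\le jn$. For $i\ge j+2$ we have $t+1\le(n+1)^2\le N_{i-1}^2$. Hence \eqref{e.u} gives
\begin{equation}\label{e.far}
(t+1)^{(2m+1)i}\le2^{-i}u_k,\qquad k\in G_i,\ i\ge j+2.
\end{equation}

\subsection{Interpolation at $m$ points}
Finitely supported sequences are dense in $E(v)$, so property (i) is a consequence of the next statement.

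\begin{proposition}\label{p.free}
Let $S$ be a set of $m$ non-negative integers with $0\in S$, and let $y^s$, $s\in S$, be finitely supported sequences. There are vectors $c^{(n)}\in E(v)$ such that $T^{sn}c^{(n)}\to y^s$ as $n\to\infty$, for every $s\in S$.
\end{proposition}

\begin{proof}
Choose $R\in\N$ and $M>0$ such that each $y^s$ is supported in $[-R,R]$ and has entries of modulus at most $M$. Define $j$ by $N_j\le n<N_{j+1}$, and let $n$ be so large that $j\ge\max S$ and $j\ge m(R+3)$. Put $d=2j+2$ and $\mu=d+R+1$, so that $\mu\le3j$. By Lemma \ref{l.hermite} there is a polynomial $P$ of degree less than $m\mu$ with
\[
\Delta^{k+d}P(sn)=y^s_k,\qquad s\in S,\ -d\le k\le R.
\]
Define $c=c^{(n)}$ by $c_k=\Delta^{k+d}P(0)$ for $k\ge-d$ and $c_k=0$ for $k<-d$. By \eqref{e.binomial} and Newton's formula,
\[
(T^tc)_k=\Delta^{k+d}P(t),\qquad k\ge-d.
\]
We fix $s\in S$ and compare $T^{sn}c$ with $y^s$ on four ranges of indices.

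For $-d\le k\le R$ the two sequences agree. For $k>aj$ both vanish, because
\[
m\mu-d=(2m-2)j+m(R+3)-2\le aj .
\]
For $R<k\le aj$, Lemma \ref{l.hermite} gives $|(T^{sn}c)_k|\le C_jM/n$. By \eqref{e.N} this range contributes at most $aj\,V_jC_jM/n\le aj\,2^{-j}M$ to the norm.

The case $s=0$ of these three observations shows that $|c_k|\le M$ for all $k$, and that $c_k=0$ for $k>aj$. Finally let $k<-d$, so that $k\in G_i$ for some $i\ge j+2$. Only the terms with $r\le|k|+aj\le(2m+1)i$ contribute to \eqref{e.binomial}. Using $\sum_{r\le L}\binom tr\le(t+1)^L$ and \eqref{e.far} we get
\[
v_k|(T^{sn}c)_k|\le v_kM(sn+1)^{(2m+1)i}\le2^{-i}M.
\]
Each $G_i$ has two negative elements, so the last range contributes at most $2^{-j}M$. Altogether $\|T^{sn}c-y^s\|\le(aj+1)2^{-j}M$, which tends to $0$ as $n\to\infty$.
\end{proof}

\subsection{The obstruction at $m+1$ points}
Let $U_0$ be the open ball in $E(v)$ with center $e_0$ and radius $1/2$.

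\begin{proposition}\label{p.rigid}
Let $S$ be a set of $m+1$ non-negative integers with $0\in S$. Then $\bigcap_{s\in S}T^{-sn}U_0=\emptyset$ for all large $n$.
\end{proposition}

\begin{proof}
Define $j$ by $N_j\le n<N_{j+1}$, and let $n$ be so large that $j\ge\max S$ and $j\ge2m$. Suppose that $T^{sn}c\in U_0$ for all $s\in S$. Then $|c_0|>1/2$, and $\|T^{sn}c\|<3/2$ for $s\in S$. Let $c'$ be obtained from $c$ by replacing with $0$ the entries of index greater than $a(j+1)$. Consider the polynomial
\[
P(t)=\sum_{r=0}^{a(j+1)+2j}\binom tr c_{r-2j}.
\]
By \eqref{e.binomial} we have $\Delta^rP(t)=(T^tc')_{r-2j}$ for all integers $r,t\ge0$. Moreover, since $j\ge 2m$,
\[
\deg P\le(2m+1)j+2m-1<2j(m+1).
\]

Let $s\in S$ and $-2j\le k<0$. Every index $l>a(j+1)$ belongs to some $G_i$ with $i\ge j+2$, and then $l-k\le(2m+1)i$. By \eqref{e.far} we have $\binom{sn}{l-k}\le2^{-i}v_l$. Each $G_i$ has $a$ positive elements, so
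\[
\big|(T^{sn}(c-c'))_k\big|\le a\sum_{i\ge j+2}2^{-i}\|c\|\le\|c\|<\frac32 .
\]
We also have $|(T^{sn}c)_k|\le\frac32u_k\le\frac32V_j$. It follows that $|\Delta^rP(sn)|\le3V_j$ for all $s\in S$ and $0\le r<2j$. Part (ii) of Lemma \ref{l.hermite}, with $\mu=2j$, now gives
\[
|c_0|=|\Delta^{2j}P(0)|\le\frac{3C_jV_j}{n}\le3\cdot2^{-j}<\frac12,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.shift}]
Property (i) follows from Proposition \ref{p.free}. For (ii), apply Proposition \ref{p.rigid} to $S=\{0,s_1,\ldots,s_m\}$. The set $U_0$ has the required property for all $n\ge n_0$, say. As $T$ is mixing, no positive power of $T$ is the identity. Hence the closed subspaces $\ker(T^{s_1n}-I)$, $1\le n<n_0$, are nowhere dense, and some point of $U_0$ lies in none of them. A small enough open neighborhood $U\subset U_0$ of this point satisfies $U\cap T^{-s_1n}U=\emptyset$ for $1\le n<n_0$.
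\end{proof}

\begin{remark}
For a unilateral weighted backward shift $B_w$, the tuple $(T,\ldots,T^k)$ with $T=I+B_w$ is $d$-mixing for every $k$ and every choice of weights \cite{BMPS}. Theorem \ref{t.shift} shows that for bilateral shifts this property can hold for exactly the values $k<m$, even when the weights are smaller than any sequence given in advance.
\end{remark}

\section{Fr\'echet spaces}\label{s.frechet}

\subsection{Spaces other than $\omega$}
We follow the standard scheme for transporting a shift to a general space, with intertwining maps in both directions. It is based on \cite[Lemma 2]{BP}, which we index by $\Z$.

\begin{lemma}[Bonet and Peris]\label{l.BP}
If $X$ is not isomorphic to $\omega$, then there are a bounded sequence $(x_k)_{k\in\Z}$ in $X$ with dense span and an equicontinuous sequence $(f_k)_{k\in\Z}$ of linear functionals on $X$, such that $f_k(x_l)=0$ for $k\ne l$ and $0<f_k(x_k)\le1$ for all $k$.
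\end{lemma}

\begin{proof}[Proof of Theorem \ref{t.main}]
Put $\sigma_k=f_k(x_k)$. Apply Theorem \ref{t.shift} on $\ell^1(\Z)$ with $\epsilon_k=2^{-|k|-2}\sigma_k$, and let $T_0=I+B_w$ be the resulting operator. It is invertible, since $\|B_w\|\le1/4$. Define continuous linear maps $J:\ell^1(\Z)\to X$ and $Q:X\to\ell^1(\Z)$ by
\[
Jc=\sum_kc_kx_k,\qquad Qx=\sum_k\frac{w_k}{\sigma_k}f_k(x)e_{k-1}.
\]
Then $QJ=B_w$, and both $J$ and $Q$ have dense range. The operator
\[
K=JQ=\sum_k\frac{w_k}{\sigma_k}\,f_k(\cdot)\,x_{k-1}
\]
is nuclear. The operator $T=I+K$ has inverse $I-JT_0^{-1}Q$, and
\[
TJ=JT_0,\qquad QT=T_0Q.
\]
If $U_0,\ldots,U_{m-1}$ are non-empty open subsets of $X$, then their preimages under $J$ are non-empty and open. So the first identity carries property (i) from $T_0$ to $T$. If $U\subset\ell^1(\Z)$ is as in property (ii) for $T_0$, then $Q^{-1}U$ is non-empty and open. By the second identity it is as in property (ii) for $T$.
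\end{proof}

\subsection{The space $\omega$}
Hypercyclicity on $\omega$ has long been known to be an algebraic property of the adjoint; see \cite{HL}. The proof below uses the same point of view.

\begin{proof}[Proof of Proposition \ref{p.omega}]
Let $T$ be hypercyclic on $\omega$. Make the dual $\omega'$ into a module over $\K[\zeta]$ by setting $\zeta\cdot\phi=\phi\circ T$. A non-zero torsion element would generate a finite dimensional submodule $G$. Then $T$ would induce a hypercyclic operator on the non-zero finite dimensional space $\omega/G^\perp$, which is impossible. Thus the module is torsion-free.

Let $U$ be a non-empty open set, $y\in U$ and $m\in\N$. There are linearly independent $\phi_1,\ldots,\phi_k\in\omega'$ such that $U$ contains every $x$ with $\phi_i(x)=\phi_i(y)$ for all $i$. The submodule that they generate is finitely generated and torsion-free, hence free. Fix a basis of it, and take $n$ larger than the degrees of all the coordinates of $\phi_1,\ldots,\phi_k$. The functionals $\zeta^{ln}\cdot\phi_i$, for $0\le l\le m$ and $1\le i\le k$, are then linearly independent over $\K$. Hence there is $x\in\omega$ with $\phi_i(T^{ln}x)=\phi_i(y)$ for all $i$ and $l$. This vector belongs to $U\cap T^{-n}U\cap\cdots\cap T^{-mn}U$.
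\end{proof}

\section{The Szemer\'edi function and the frequency of visits}\label{s.frequency}

In this section the scalars are complex, $m\ge2$ is fixed, and $r(N)=r_{m+1}(N)$. We treat the cases $E=c_0$ and $E=\ell^p$ together. Put
\[
\Lambda=\{-1,1,2,\ldots,m-1\}.
\]
This set has $m$ elements, and $\Lambda\cup\{0\}$ is a progression with $m+1$ terms.

A linear relation between the times $0,n,2n$ is what prevents $d$-mixing in \cite{BMPS} and $d$-transitivity in \cite{Puig}. Here we build one linear relation into the space for each common difference $d$. We then show that an orbit can satisfy all of them at little cost, provided that its visiting times contain no progression.

\subsection{The operator}
Consider families $y=(x,(b_{d,i})_{d\in\N,\,i\in\Lambda})$ of complex sequences indexed by $\Z$. We say that the entry $x(s)$ has \emph{position} $s$, and that the entry $b_{d,i}(s)$ has position $s+id$. An entry with position $\nu$ is given the weight $2^{-|\nu|}$. Let $Z$ be the Banach space of all $y$ whose weighted entries form an element of $E$, taken over this countable index set. We denote the norm by $\|y\|$, and the sum of the moduli of the weighted entries by $\|y\|_1$. Thus $\|y\|\le\|y\|_1$.

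Let $B$ replace every sequence $u$ of the family by $u(\cdot+1)$. Then $\|B^{\pm1}\|\le2$ on $Z$. An entry of $y$ with position $\nu$ has weight $2^{-|\nu-t|}$ in $B^ty$. The subspace
\[
Y=\Big\{y\in Z:\ x=\sum_{i\in\Lambda}b_{d,i}\ \text{ for every }d\in\N\Big\}
\]
is closed and invariant under $B$ and $B^{-1}$. We let $T$ be the restriction of $B$ to $Y$.

Call $y\in Y$ \emph{$R$-simple}, where $R\in\N$, if all its entries have modulus at most $R$ and all its sequences vanish outside $[-R,R]$.

\begin{lemma}\label{l.space}
The space $Y$ is isomorphic to $E$, and the vectors that are $R$-simple for some $R$ are dense in $Y$.
\end{lemma}

\begin{proof}
For each pair $(d,s)$ choose $i\in\Lambda$ that maximizes $|s+id|$, and call $b_{d,i}(s)$ a pivot. Since $\pm1\in\Lambda$, this maximum is at least $|s|+d$. The entries that are not pivots can be chosen freely, and the relations defining $Y$ then determine the pivots. After weighting, the modulus of the pivot attached to $(d,s)$ is at most
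\[
2^{-d}\,2^{-|s|}|x(s)|+\sum_{i'\ne i}2^{-|s+i'd|}|b_{d,i'}(s)|.
\]
Hence deleting the pivots is an isomorphism of $Y$ onto a copy of $E$. A vector with finitely many non-zero free entries is $R$-simple for some $R$, and such vectors are dense.
\end{proof}

\begin{lemma}\label{l.nonrec}
The operator $T$ is not $m$-recurrent.
\end{lemma}

\begin{proof}
Let
\[
U=\Big\{y\in Y:\ |x(0)|>1,\ \ \sup_{d,i}|b_{d,i}(-id)|<1/m\Big\}.
\]
All the entries involved have position $0$, so $U$ is open. It contains the vector for which $x$ and every $b_{d,1}$ equal $2e_0$, and the other sequences vanish.

Suppose that $y'\in U\cap T^{-d}U\cap\cdots\cap T^{-md}U$ for some $d\in\N$, and put $y=T^dy'$. Then $T^{id}y\in U$ for all $i\in\Lambda\cup\{0\}$. For $i=0$ this gives $|x(0)|>1$. For $i\in\Lambda$ it gives $|b_{d,i}(0)|<1/m$. These inequalities contradict $x(0)=\sum_ib_{d,i}(0)$.
\end{proof}

\begin{lemma}\label{l.GS}
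The operator $T$ satisfies the Godefroy--Shapiro criterion.
\end{lemma}

\begin{proof}
Let $\Omega$ be one of the annuli $\{1/2<|\lambda|<1\}$ and $\{1<|\lambda|<2\}$. Let $F$ be the space of sequences $u$ with $(2^{-|s|}u(s))_{s\in\Z}\in E$, and put $u_\lambda(s)=\lambda^s$. The vectors $u_\lambda$, $\lambda\in\Omega$, span a dense subspace of $F$. Indeed, a continuous functional that annihilates them gives a convergent Laurent series which vanishes on $\Omega$, and so it is zero.

Let $\phi\in Y^*$ annihilate all eigenvectors of $T$ with eigenvalue in $\Omega$. We must show that $\phi=0$. Fix $d$ and distinct $i,i'\in\Lambda$. Send $u\in F$ to the vector with $b_{d,i}=u$, $b_{d,i'}=-u$ and all other sequences equal to $0$. This map from $F$ to $Y$ is continuous and takes $u_\lambda$ to an eigenvector with eigenvalue $\lambda$. So $\phi$ vanishes on its range. These ranges span a dense subspace of the kernel of the map $\pi:Y\to F$, $\pi y=x$. The proof of Lemma \ref{l.space} shows that $\pi$ is onto. Therefore $\phi=\psi\circ\pi$ for some $\psi\in F^*$.

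Now let $\lambda\in\Omega$. Put $i=1$ if $|\lambda|>1$ and $i=-1$ if $|\lambda|<1$. Consider the family with $x=u_\lambda$, with $b_{d,i}=u_\lambda$ for every $d$, and with all other sequences equal to $0$. It belongs to $Y$, because
\[
\sum_{d\ge1}\sum_{s\in\Z}2^{-|s+id|}|\lambda|^s=\sum_{d\ge1}|\lambda|^{-id}\sum_{s\in\Z}2^{-|s|}|\lambda|^s<\infty.
\]
It is an eigenvector with eigenvalue $\lambda$, so $\psi(u_\lambda)=0$. Hence $\psi=0$ and $\phi=0$.
\end{proof}

\subsection{The visiting times}
Fix a dense sequence $(y_q)_{q\in\N}$ in $Y$ such that $y_q$ is $R_q$-simple. Put
\[
M_q=m(2R_q+1)R_q2^{R_q},
\]
and choose integers $\kappa_q$ with $2^{\kappa_q}\ge2^qM_q$. In particular $\kappa_q\ge q$. For $k\in\N$ let $q(k)$ be the least positive integer $q$ such that $2^q$ does not divide $k$. The integers $k$ with $q(k)=q$ form an infinite progression with difference $2^q$. Define
\[
h_k=\begin{cases}\kappa_{q(k)}&\text{if }E=c_0,\\ \kappa_{q(k)}+5k&\text{if }E=\ell^p,\end{cases}
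\qquad L_k=10mh_k.
\]
Call $k$ \emph{active} if $L_k\le10^k/100$. In that case $h_k\le10^k/2000$. For each $q$, all but finitely many $k$ with $q(k)=q$ are active.

For active $k$ let $D_k$ be a subset of $\{1,\ldots,\lfloor10^k/(5L_k)\rfloor\}$ of maximal size without non-constant progressions of $m+1$ terms. Put
\[
A_k=10^k+L_kD_k\subset[10^k,\,1.2\cdot10^k],\qquad A=\bigcup_{k\text{ active}}A_k.
\]
Placing progression-free sets in lacunary intervals is a classical device; compare \cite{Moser}. For $n\in A_k$ we write $h[n]=h_k$ and $q[n]=q(k)$. Distinct elements $n,\tau$ of $A$ satisfy
\begin{equation}\label{e.sep}
|n-\tau|\ge10m\max(h[n],h[\tau]).
\end{equation}
This is clear if they lie in the same set $A_k$. Otherwise their distance is at least $0.88\cdot10^K$, where $K$ is the larger of the two indices.

The next lemma is the only place where the absence of progressions is used.

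\begin{lemma}\label{l.escape}
Let $n\in A_k$ and $d>2h_k$. There is $i=i(n,d)\in\Lambda$ such that $\nu=n+id$ satisfies
\[
|\nu|\ge10^k/2\qquad\text{and}\qquad|\nu-\tau|>h[n]+h[\tau]\quad\text{for all }\tau\in A.
\]
\end{lemma}

\begin{proof}
Suppose first that $|n-d|<10^k/2$. Then $n+d$ lies between $1.5\cdot10^k$ and $2.9\cdot10^k$. Its distance from $A_{k'}$ is at least $0.3\cdot10^{\max(k,k')}$, which exceeds $h_k+h_{k'}$ for every active $k'$. So we can take $i=1$.

In the remaining case $|n+id|\ge10^k/2$ for all $i\in\Lambda$. If the lemma fails, then for each $i\in\Lambda$ there is $\tau_i\in A$ with
\[
|n+id-\tau_i|\le h[n]+h[\tau_i].
\]
Put $\tau_0=n$. Let $K$ be the largest index for which $A_K$ contains one of $\tau_{-1},\ldots,\tau_{m-1}$, and let $\eta=10^K/1000$. All the errors $|n+id-\tau_i|$ are at most $\eta$, so
\[
\tau_{i+1}-\tau_i>-2\eta,\qquad|\tau_{i-1}-2\tau_i+\tau_{i+1}|\le4\eta
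\]
whenever these terms are defined. Note that $\tau_i\in A_K$ as soon as $\tau_i>0.12\cdot10^K$.

By the first inequality, $\tau_i\in A_K$ implies $\tau_{i+1}\in A_K$. Hence $\tau_{m-1}\in A_K$. The second inequality and $\tau_{m-3}>0$ give $\tau_{m-2}>0.49\cdot10^K$, so $\tau_{m-2}\in A_K$. If $\tau_i$ and $\tau_{i+1}$ are in $A_K$, it also gives $\tau_{i-1}>0.7\cdot10^K$. By downward induction every $\tau_i$ lies in $A_K$, and $K=k$.

The errors are therefore at most $2h_k$. The second differences of $(\tau_i)$ are multiples of $L_k$ of modulus at most $8h_k<L_k$, so they vanish. Thus $\tau_{-1},\ldots,\tau_{m-1}$ is a progression of $m+1$ terms in $A_k$, and it must be constant. But then $d=|n+d-\tau_1|\le2h_k$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{l.count}
For each $q$ there is $\delta_q>0$ such that, for all large $N$, the set $\{n\in A: n\le N,\ q[n]=q\}$ has at least $\delta_qr(N)$ elements if $E=c_0$, and at least $\delta_qr(N)/\log N$ elements if $E=\ell^p$.
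\end{lemma}

\begin{proof}
For large $N$ there is an active $k$ with $q(k)=q$ and $10^{k+1}\le N\le10^{k+1+2^q}$. Put $N'=\lfloor10^k/(5L_k)\rfloor$, so that $N'\ge10^k/(10L_k)$. Covering $\{1,\ldots,N\}$ by intervals of length $N'$ gives
\[
r(N)\le\lceil N/N'\rceil\,r(N')\le10^{2+2^q}L_k\,|A_k|.
\]
If $E=c_0$, then $L_k$ depends only on $q$ and $m$. If $E=\ell^p$, then $L_k=O(\log N)$, with a constant that depends only on $q$ and $m$.
\end{proof}

\subsection{A vector with frequent visits}
As in the proof of the frequent hypercyclicity criterion \cite{BG}, we add up translates of the vectors $y_q$. Here each translate has to be modified first, and Lemma \ref{l.escape} tells us how.

\begin{proposition}\label{p.vector}
There is $z\in Y$ such that $\|T^\tau z-y_{q[\tau]}\|\le10\cdot2^{-q[\tau]}$ for all $\tau\in A$.
\end{proposition}

\begin{proof}
Let $n\in A$, and write $q=q[n]$, $h=h[n]$, $R=R_q$. Split $y_q=y'_n+y''_n$ in $Z$, where $y'_n$ retains the sequence $x$ and the sequences $b_{d,i}$ with $d\le2h$. The non-zero entries of $b_{d,i}$ have weight at most $2^{R-d}$, so
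\begin{equation}\label{e.tail}
\|y''_n\|_1\le M_q\sum_{d>2h}2^{-d}=M_q2^{-2h}\le2^{-q}.
\end{equation}

Put $c_n=B^{-n}y'_n$. This family has at most $3mh(2R+1)$ non-zero entries. Each has modulus at most $R$ and position within $R+2(m-1)h$ of $n$. Since $M_q\le2^h$ and $3h\le2^{2h}$, we obtain
\[
\|B^tc_n\|_1\le3hM_q2^{2(m-1)h-|n-t|}\le2^{5mh-|n-t|},\qquad t\in\Z.
\]
For $t=0$, and by \eqref{e.sep} also for $t\in A\setminus\{n\}$, we have $|n-t|\ge10mh$. Thus
\begin{equation}\label{e.core}
\|B^tc_n\|_1\le2^{-|n-t|/2},\qquad t\in\{0\}\cup(A\setminus\{n\}).
\end{equation}

Let $x_q$ be the first sequence of the family $y_q$. Define a family $g_n$ by
\[
b_{d,i(n,d)}=x_q(\cdot-n)\qquad\text{for } d>2h,
\]
all its other sequences being $0$. Then $c_n+g_n$ satisfies the relations that define $Y$. Write $\nu(n,d)=n+i(n,d)d$. The sum of the moduli of the weighted entries of the sequence $b_{d,i(n,d)}$ in $B^tg_n$ is at most
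\begin{equation}\label{e.block}
\frac{M_q}{m}\,2^{-|\nu(n,d)-t|}.
\end{equation}
For fixed $n$, each integer equals $\nu(n,d)$ for at most $m$ values of $d$. Also $\sum_{|l|\ge H}2^{-|l|}\le4\cdot2^{-H}$ for $H>0$. Hence Lemma \ref{l.escape} gives, for $n\in A_k$ and $\tau\in A$,
\begin{equation}\label{e.g}
\|g_n\|_1\le4M_q2^{-10^k/2},\qquad\|B^\tau g_n\|_1\le4M_q2^{-h_k-h[\tau]}.
\end{equation}
In particular $c_n+g_n\in Y$. We have $M_q\le2^{h_k}\le2^{10^k/4}$ and $|A_k|\le10^k$. So \eqref{e.core} and \eqref{e.g} show that the series
\[
z=\sum_{n\in A}(c_n+g_n)
\]
converges absolutely in $Y$.

Now fix $\tau\in A$ and put $q'=q[\tau]$. Then
\[
T^\tau z-y_{q'}=-y''_\tau+\sum_{n\ne\tau}B^\tau c_n+\sum_{n\in A}B^\tau g_n.
\]
The first term has norm at most $2^{-q'}$ by \eqref{e.tail}. By \eqref{e.sep} and \eqref{e.core}, the second has norm at most
\[
\sum_{|l|\ge10mh[\tau]}2^{-|l|/2}\le7\cdot2^{-q'}.
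\]
It remains to bound the third term by $2\cdot2^{-q'}$.

If $E=\ell^p$, then $M_{q(k)}2^{-h_k}\le2^{-5k}$. By \eqref{e.g} the norm of the third term is at most
\[
4\cdot2^{-q'}\sum_{k\ge1}10^k2^{-5k}\le2\cdot2^{-q'}.
\]

If $E=c_0$, it is enough to estimate each sequence $b_{d,i}$ of the third term separately. Fix $d$ and $i$. Only those $n$ with $d>2h[n]$ and $i(n,d)=i$ contribute, and for them the integers $\nu(n,d)=n+id$ are distinct. When $q[n]=q$, Lemma \ref{l.escape} gives $|\nu(n,d)-\tau|>\kappa_q+\kappa_{q'}$. Summing \eqref{e.block} first over the $n$ with $q[n]=q$, and then over $q$, we get the bound
\[
\sum_{q\ge1}\frac{4M_q}{m}\,2^{-\kappa_q-\kappa_{q'}}\le2\cdot2^{-q'}\sum_{q\ge1}2^{-q}=2\cdot2^{-q'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.example}]
By Lemmas \ref{l.space}, \ref{l.nonrec} and \ref{l.GS}, only the frequency of visits remains to be checked. Let $V\subset Y$ be non-empty and open. Every tail of the sequence $(y_q)$ is dense, so for some $q$ the closed ball with center $y_q$ and radius $10\cdot2^{-q}$ lies in $V$. By Proposition \ref{p.vector} we have $T^\tau z\in V$ for all $\tau\in A$ with $q[\tau]=q$. Lemma \ref{l.count} gives the required number of such $\tau$.
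\end{proof}

\begin{proof}[Proof of Theorem \ref{t.threshold}]
If (ii) fails, then $\rho=O(r_{m+1})$. The operator on $c_0$ from Theorem \ref{t.example} is then $\rho$-frequently hypercyclic, so (i) fails.

Conversely, assume (ii). Let $z$ witness the $\rho$-frequent hypercyclicity of an operator $T$, and let $U$ be non-empty and open. For some $N$ the set $\{1\le t\le N:T^tz\in U\}$ has more than $r_{m+1}(N)$ elements. It therefore contains a progression $t,t+n,\ldots,t+mn$ with $n\in\N$. Then $T^tz\in U\cap T^{-n}U\cap\cdots\cap T^{-mn}U$.
\end{proof}

\subsection{Some consequences}
The known estimates for $r_k(N)$ now translate into statements about operators. None of them was used above.

\begin{example}
Behrend \cite{Beh} proved that $r_3(N)\ge N\exp(-C\sqrt{\log N})$ for large $N$. After increasing $C$, Theorem \ref{t.example} gives a mixing operator on Hilbert space which is not $2$-recurrent, although one of its orbits visits every non-empty open set at least $N\exp(-C\sqrt{\log N})$ times up to time $N$, for all large $N$. On the other hand, by the bound of Kelley and Meka \cite{KM}, the frequency $N\exp(-c(\log N)^{1/12})$ forces $2$-recurrence when $c>0$ is small enough. Bounds of the same shape for every $r_k$, with exponents depending on $k$, have been announced in \cite{OAI}. They would imply that the frequency $N/(\log N)^C$ forces multiple recurrence for every $C>0$. Weak mixing behaves differently, since no sublinear frequency forces it \cite{BM09}.
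\end{example}

\begin{remark}
The theorem of \cite{CP} that frequently hypercyclic operators are multiply recurrent is in fact equivalent to Szemer\'edi's theorem. Indeed, take $\rho(N)=N$ in Theorem \ref{t.threshold}. If all frequently hypercyclic operators are $m$-recurrent, then $\liminf r_{m+1}(N)/N=0$. Since $r_{m+1}$ is subadditive, it follows that $r_{m+1}(N)=o(N)$.
\end{remark}

\section{Further Questions}\label{s.questions}

We end with three problems that the constructions above do not settle.

\begin{question}
Can the factor $\log(N+1)$ in Theorem \ref{t.example} be removed on Hilbert space? In our proof it arises because the errors coming from different differences $d$ add up in $\ell^p$, while in $c_0$ they do not.
\end{question}

\begin{question}
For which weights $w$ is the operator $I+B_w$ on $\ell^2(\Z)$ $m$-recurrent? Theorem \ref{t.shift} shows that the answer depends on $m$, even among mixing operators of this form.
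\end{question}

\begin{question}
Does every separable infinite dimensional Banach space support an operator that satisfies Kitai's criterion and is not multiply recurrent? By Theorem \ref{t.example} this is true for the complex spaces $c_0$ and $\ell^p$.
\end{question}

\end{document}
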